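\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\et}{\text{\'et}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
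\DeclareMathOperator{\End}{End}

\title[Log $p$-divisible groups via N\'eron models and purity]
{Log $p$-divisible groups of semi-abelian schemes via N\'eron models and purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue proved that, if a semi-abelian scheme $A$ over a regular scheme is abelian on the complement $U$ of a normal crossings divisor, then $A_U[p^\infty]$ has a unique extension to a log $p$-divisible group. We give a shorter proof of this theorem and of its analogue for $n$-torsion, using neither degeneration data nor log $1$-motives. Once $n$-th roots of the boundary equations are extracted, $A[n]$ is an open subgroup of a unique finite flat group scheme with the same generic fibers. In codimension one this is the $n$-torsion of a N\'eron model, and classical purity theorems extend it over the whole base.
\end{abstract}

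\maketitle
\tableofcontents

\section{Introduction}

When an abelian scheme degenerates, its torsion subgroups cease to be finite over the base. Take a semi-abelian scheme $A$ over a discrete valuation ring, whose generic fiber $A_K$ is an abelian variety of dimension $g$ and whose special fiber has toric rank $\tau$. The order of $A[n]$ drops from $n^{2g}$ at the generic point to $n^{2g-\tau}$ at the closed point. Kato's log finite group schemes and log $p$-divisible groups account for the missing points: if the ring is complete, $A_K[p^\infty]$ extends to a log $p$-divisible group, by Kato \cite[\S 4.3]{kat23} and Zhao \cite[Theorem 5.2]{zha21}.

Inoue \cite{ino25} obtained such extensions over regular bases of any dimension. Our purpose is to give a simpler proof of Inoue's two theorems, in their full generality. Throughout the paper, $X$ is a locally noetherian regular scheme, $D\subset X$ is a normal crossings divisor with complement $U$, and $\cM_X$ is the log structure attached to $D$. We fix a semi-abelian scheme $A$ over $X$ which is abelian over $U$.

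\begin{mainthm}[Theorem \ref{thm BT}]\label{A}
For every prime $p$, there is a log $p$-divisible group over $(X,\cM_X)$ extending $A_U[p^\infty]$. It is unique up to unique isomorphism.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm fin}]\label{B}
For every $n\geq 1$, there is a log finite group scheme over $(X,\cM_X)$ extending $A_U[n]$. If $D\otimes_\bZ\bZ[1/n]$ is dense in $D$, it is unique up to unique isomorphism.
\end{mainthm}

We first describe the earlier approaches. If $A$ is known to come from a log abelian variety, existence follows from \cite[Proposition 18.1]{kkn15} and \cite[Proposition 4.5]{kat23}. The general proof in \cite{ino25} starts over a complete regular local ring. There the theory of Mumford and Faltings--Chai \cite{fc90} describes $A$ by degeneration data. An equivalence of categories converts these data into a log $1$-motive, whose torsion is the required extension. Beauville--Laszlo gluing and fpqc descent from the completed local rings then remove the completeness assumption. Uniqueness in Theorem \ref{A} is deduced from the logarithmic Tate--de Jong theorem of Bertapelle--Wang--Zhao \cite{bwz24}.

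We use none of these steps. Our starting point is that the quasi-finite group scheme $A[n]$ is already defined over all of $X$, and should be an open subgroup of the extension. Call a finite flat group scheme $G$ a \emph{finite hull} of a quasi-finite flat group scheme $H$ if $H$ is an open subgroup of $G$ and the two agree generically. Over a normal base, finite hulls are unique and functorial. Over a regular base, their existence is a question in codimension one.

\begin{mainthm}[Theorem \ref{purity}]\label{C}
A separated, quasi-finite, flat, commutative group scheme over a locally noetherian regular scheme has a finite hull if it has one over the local ring at every point of codimension one.
\end{mainthm}

The reason is that, locally, a hull is a union of torsors under the identity component of $H$, and such torsors extend across codimension two. The presence of $H$ matters, since $p$-divisible groups over regular schemes need not extend across codimension two (see \cite{vz10}).

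Now extract $n$-th roots of the local equations of $D$. At each generic point of the boundary, the $n$-torsion of the N\'eron model becomes finite, by Grothendieck's formula for the component group. So $A[n]$ acquires a finite hull, by Theorem \ref{C}. To descend it, we take roots of $u_it_i$ rather than of the equations $t_i$ themselves, where the $u_i$ are new invertible variables. All fiber powers of this covering are regular, even if $n$ is not invertible, so the uniqueness of hulls provides the descent datum. Abelian varieties thus enter the proof only through their N\'eron models over discrete valuation rings. The lemma that makes hulls functorial also reduces the uniqueness in Theorem \ref{A} to the classical theorem of Tate and de Jong.

\begin{rem}
Several ingredients have precedents. Purity for finite flat torsors is due to Moret-Bailly \cite{mb85}, with a detailed account by Marrama \cite{mar26}; the proof of Theorem \ref{C} includes its short derivation from a criterion of Auslander \cite{aus62}. Mehidi \cite{meh26} proves a logarithmic purity theorem for torsors under linearly reductive groups, which we do not need. Chiodo \cite{chi09} studied how N\'eron models of torsion become finite after extracting roots of a uniformizer, for Jacobians and orders prime to the residue characteristic. Our covering is the usual smooth atlas of a root stack (cf.~\cite{cad07}). The reduction of uniqueness to codimension one is as in \cite{ino25}, Proposition \ref{ff}(2) over a henselian discrete valuation ring is a result of \cite{bwz24}, and the proof of Proposition \ref{repr} follows the method of \cite[\S 2]{kat23}.
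\end{rem}

Section \ref{sec2} contains the coverings and the facts from log geometry that we need. Section \ref{sec3} treats finite hulls and involves no log structures. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec4}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Group schemes are commutative. As usual, semi-abelian schemes are smooth and separated. For $G$ finite over $S$, we view $\cO_G$ as an $\cO_S$-algebra.
\item Log schemes and their fiber products are fs, and $\oM=\cM/\cO^\times$. We write $X$ for $(X,\cM_X)$. A scheme over a log scheme carries the inverse image log structure unless another one is specified.
\item An \emph{extension} of an object over $U$ comes with an identification over $U$, which isomorphisms of extensions must respect.
\item The preimage of a dense open subset of a normal scheme $S$ is schematically dense in every flat $S$-scheme. The words \emph{by density} refer to this fact.
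\end{itemize}

\section{Preliminaries on kfl coverings and log finite group schemes}\label{sec2}

\subsection{Two Kummer coverings}

A \emph{kfl covering} is a jointly surjective family of morphisms which are log flat, Kummer, and locally of finite presentation. Representable functors are sheaves for the resulting topology \cite[Definition 2.3 and Theorem 3.1]{kat21}. The strict kfl coverings are the fppf coverings.

We call $X$ \emph{small} if it is affine and equipped with functions $t_1,\dots,t_r$ such that $D=V(t_1\cdots t_r)$ and such that, at every point, those $t_i$ which vanish are part of a regular system of parameters. The $t_i$ then define a chart $\bN^r\to\cM_X$. For small $X$ and $n\geq1$, put
\begin{align*}
X_n&=\Spec\cO_X[s_1,\dots,s_r]/(s_i^n-t_i)_i,\\
Y_n&=\Spec\cO_X[u_1^{\pm1},\dots,u_r^{\pm1},s_1,\dots,s_r]/(s_i^n-u_it_i)_i,
\end{align*}
with the log structures defined by the $s_i$. The map $X_n\to X$ is a finite flat kfl covering, and $X_n\times_XX_n=X_n\times\mu_n^r$ \cite[\S2]{kat21}. The same construction, applied to $X\times\bG_m^r$ and the functions $u_it_i$, gives $Y_n$. So $Y_n\to X$ is a kfl covering too.

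For general $X$, we fix an \'etale covering by small schemes and let $Y_n$ be the disjoint union of the corresponding log schemes. The substitution $s_i\mapsto s_i^m$ defines an $X$-morphism $Y_{mn}\to Y_n$.

\begin{lem}\label{cover}\leavevmode
\begin{enumerate}
\item The scheme $Y_n$ is regular. It is finite and flat over a smooth $X$-scheme, with ramification index $n$ at every point of codimension one above $D$.
\item Let $T$ be a log scheme over $X$ such that the sections of $\oM_X$ locally become $n$-th powers in $\oM_T$, for instance $X_n$ or $Y_n$. Then $T\times_XY_n\to T$ is strict, smooth, and surjective.
\end{enumerate}
In particular, all fiber powers of $Y_n$ over $X$ are regular, and flat over $X$.
\end{lem}

\begin{proof}
It suffices to treat small $X$.

(1) Clearly $Y_n$ is finite and flat over $X\times\bG_m^r$. Let $y\in Y_n$. Where $t_i$ is invertible, the $i$-th equation eliminates $u_i$ and leaves $s_i$ as a free invertible variable. We may therefore discard the indices with $t_i(y)\neq0$. The $s_i$ then form a regular sequence at $y$, because the $s_i^n=u_it_i$ do, and they cut out the regular scheme $V(t_1,\dots,t_r)\times\bG_m^r$. Hence $Y_n$ is regular at $y$, and the $s_i$ are part of a regular system of parameters. This also gives the ramification index.

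(2) An $X$-morphism $T'\to Y_n$ is a tuple of sections $s_i$ of $\cM_{T'}$ with $s_i^n=t_i$ in $\oM_{T'}$; the units $u_i$ are determined by the $s_i$. Roots in $\oM$ are unique, since $\oM^{\mathrm{gp}}$ is torsion free. So each $t_i$ has a global $n$-th root in $\oM_T$, and $T\times_XY_n$ classifies the lifts of these $r$ roots from $\oM$ to $\cM$. This is a $\bG_m^r$-torsor over $T$ with the inverse image log structure.
\end{proof}

\subsection{Log finite group schemes}

\begin{dfn}[{\cite[\S\S1, 4]{kat23}}, with the terminology of \cite{ino25}]
Let $G$ be an abelian sheaf on the kfl site of a log scheme $S$.
\begin{enumerate}
\item $G$ is \emph{classical} if it is represented by a finite locally free group scheme, strict over $S$. It is a \emph{weak log finite group scheme} if it becomes classical on a kfl covering.
\item A weak log finite group scheme $G$ is a \emph{log finite group scheme} if $G$ and its Cartier dual $G^*=\sHom(G,\bG_m)$ are represented by log schemes which are finite, Kummer, and log flat over $S$.
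\item $G$ is a \emph{log $p$-divisible group} if $p\colon G\to G$ is surjective, $G=\bigcup_aG[p^a]$, and each $G[p^a]$ is a log finite group scheme.
\end{enumerate}
\end{dfn}

Over $U$ these reduce to the usual notions. Cartier duality is exact on weak log finite group schemes, as one checks on a covering. We use the following foundational results of Kato.

\begin{prop}\label{kato}
Let $S$ be a locally noetherian log scheme.
\begin{enumerate}
\item A kfl torsor over $S$ under a classical group is represented by a finite Kummer log flat log scheme over $S$. So is a kfl locally constant sheaf of finite groups \cite[Theorems 9.1 and 10.2]{kat21}.
\item Suppose that $S$ is strictly local with residue characteristic $p>0$. A log finite group scheme $G$ killed by a power of $p$ fits into an exact sequence $0\to G^\circ\to G\to G^{\et}\to0$, where $G^\circ$ is classical and connected and $G^{\et}$ is classical and \'etale (\cite[Proposition 2.7]{kat23}, \cite[Proposition 3.9]{wz24}).
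\end{enumerate}
\end{prop}

\begin{lem}\label{hom}
Let $G,G'$ be weak log finite group schemes over $X$, and let $f\colon G_U\to G'_U$ be a homomorphism.
\begin{enumerate}
\item If $X$ is small, then $G$ and $G'$ are classical over $X_m$ for some $m$.
\item There is at most one extension of $f$ over $X$. If $G$ and $G'$ are classical over $T$, where $T$ is $X_m$ or $Y_m$, and the pullback of $f$ extends over $T$, then $f$ extends over $X$.
\item If the pullback of $f$ extends over $\Spec\cO^{\sh}_{X,\eta}$ for every generic point $\eta$ of $D$, then $f$ extends over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The members of a kfl covering are open maps \cite[Proposition 2.5]{kat21}, so $G$ and $G'$ are classical over a quasi-compact kfl covering $Z\to X$. For a suitable $m$, the map $Z\times_XX_m\to X_m$ is strict \cite[Proposition 2.7(2)]{kat21}. It is then an fppf covering, and fppf descent applies.

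(2) Both $T$ and $T\times_XT$ are flat over $X$. By density, an extension over $T$ is unique and its two pullbacks to $T\times_XT$ agree, so it descends. Uniqueness in general is \'etale local on $X$, and follows from this and (1).

(3) By (1) and (2), we may suppose that $X$ is small and that $G,G'$ are classical over $X_m$, and it suffices to extend $f$ over $X_m$. The $\cO_{X_m}$-linear maps between their coordinate rings form a vector bundle on $X_m$. Its direct image $\cE$ is a vector bundle on $X$, and $f$ gives a section of $\cE$ over $U$. This section has no pole at any $\eta$, since $\cO_{X,\eta}\to\cO^{\sh}_{X,\eta}$ is faithfully flat. As $X$ is normal, it extends over $X$. The extension respects the Hopf algebra structures by density.
\end{proof}

\section{Finite hulls of quasi-finite group schemes}\label{sec3}

In this section $S$ is a locally noetherian normal scheme, and $U$ denotes a dense open subset of $S$.

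\subsection{Uniqueness and functoriality}

\begin{dfn}
Let $H$ be a separated, quasi-finite, flat group scheme over $S$. A \emph{finite hull} of $H$ is a finite flat group scheme $G$ over $S$ which contains $H$ as an open subgroup scheme and agrees with $H$ over the generic points of $S$.
\end{dfn}

If $H$ is finite over $U$, then $H_U$ is open, closed, and dense in $G_U$, so $H_U=G_U$. Hence $G$ remains a finite hull after base change to any locally noetherian normal scheme in which the preimage of $U$ is dense.

We use two standard facts. First, if $S$ is strictly local, the identity component $H^\circ$ is a local scheme, finite and flat over $S$ \cite[18.5.11]{ega4}. It is an open and closed subgroup, contained in every open subgroup. Second, the quotient of a finite flat group scheme by a finite open subgroup is finite \'etale, because it is flat and its identity section is open.

\begin{lem}\label{extend}
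Let $G,G'$ be finite flat group schemes over $S$, and let $H\subset G$ be an open subgroup scheme. Let $f\colon G_U\to G'_U$ and $h\colon H\to G'$ be homomorphisms which agree on $H_U$. Then a unique homomorphism $G\to G'$ extends both.
\end{lem}

\begin{proof}
By density, it suffices to extend $f$ as a section of the vector bundle $\sHom(\cO_{G'},\cO_G)$. This can be checked over the strict henselizations at points of codimension one. So let $S$ be the spectrum of a strictly henselian discrete valuation ring, with generic point $U$. Then $G^\circ\subset H$, and $G/G^\circ$ is constant, so $G$ is a disjoint union of $G^\circ$-torsors $P$. For each $P$, consider the fppf sheaf of morphisms $\varphi\colon P\to G'$ satisfying
\[
\varphi(g+x)=h(g)+\varphi(x)\qquad(g\in G^\circ,\ x\in P).
\]
It is a $G'$-torsor, hence a finite $S$-scheme. The restriction of $f$ to $P_U$ is a $U$-point of this scheme, and it extends to $S$ by the valuative criterion.
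\end{proof}

\begin{cor}\label{functorial}
Let $G,G'$ be finite hulls of $H,H'$.
\begin{enumerate}
\item Every homomorphism $h\colon H\to H'$ extends uniquely to $\bar h\colon G\to G'$. In particular, finite hulls are unique up to unique isomorphism.
\item If $h$ is faithfully flat, then so is $\bar h$, and $\ker\bar h$ is a finite hull of $\ker h$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $U$ such that $H_U=G_U$ and $H'_U=G'_U$. Then (1) is a case of Lemma \ref{extend}. In (2), each fiber of $\bar h$ over $S$ is a homomorphism which is flat at the identity, hence flat. So $\bar h$ is flat by the fibral criterion. Its image is closed and contains the dense subset $G'_U$, so it is surjective. Thus $\ker\bar h$ is finite and flat. It contains $\ker h=H\cap\ker\bar h$ as an open subgroup, with equality over $U$.
\end{proof}

\subsection{Purity}

Let $R$ be a regular local ring, and let $V\subset\Spec R$ be an open subset containing all points of codimension at most one. We recall two classical theorems.
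\begin{itemize}
\item (Zariski--Nagata, \cite[X, Corollaire 3.3]{sga1}.) Every finite \'etale covering of $V$ extends to one of $\Spec R$.
\item (Auslander, \cite[Theorem 1.3]{aus62}.) A finitely generated reflexive $R$-module $M$ is free if $\End_R(M)$ is isomorphic to a direct sum of copies of $M$.
\end{itemize}

\begin{thm}\label{purity}
Let $S$ be regular, and let $H$ be a separated, quasi-finite, flat group scheme over $S$. If $H$ has a finite hull over $\cO_{S,\xi}$ for every point $\xi$ of codimension one, then it has a finite hull over $S$.
\end{thm}

\begin{proof}
By uniqueness of hulls, we may take $S$ noetherian. Choose $U$ over which $H$ is finite. Only finitely many points $\xi$ of codimension one lie outside $U$. Spread out the hull at each of them to an open neighborhood which meets no other irreducible component of $S\setminus U$. These neighborhoods overlap only inside $U$, where every hull equals $H$. Gluing them to $H_U$, we get a finite hull $G_V$ of $H_V$ over an open subset $j\colon V\hookrightarrow S$ containing all points of codimension at most one.

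The algebra $j_*\cO_{G_V}$ is coherent and reflexive, being the double dual of any coherent extension of $\cO_{G_V}$. Its formation commutes with flat base change. Let $G$ be its spectrum, a finite $S$-scheme. For every flat $S$-scheme $Z$, flat base change of $\cO_S=j_*\cO_V$ shows that
\begin{equation}\label{hartogs}
\mathrm{Mor}_S(Z,G)=\mathrm{Mor}_V(Z_V,G_V).
\end{equation}
In particular, the inclusion $H_V\subset G_V$ extends to a morphism $\iota\colon H\to G$.

We claim that $G$ is flat over $S$ and that $\iota$ is \'etale along the identity section. To see this, we may suppose that $S=\Spec R$ is strictly local. Put $F=H^\circ$, and let $d$ be its order. The quotient $G_V/F_V$ is finite \'etale, hence constant by Zariski--Nagata. So $G_V$ is a disjoint union of $F_V$-torsors. Let $P$ be one of them, and put $\cB=\cO_P$ and $M=\Gamma(V,\cB)$. The torsor isomorphism is a $\cB$-linear isomorphism $\cB\otimes\cB\cong\cB\otimes\cO_{F_V}$. Applying $\sHom_{\cB}(-,\cB)$ gives
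\[
\sHom_{\cO_V}(\cB,\cB)\cong\sHom_{\cO_V}(\cO_{F_V},\cB)\cong\cB^{\oplus d},
\]
where the last step holds because $\cO_F$ is free over $R$. Taking sections over $V$, we find $\End_R(M)\cong M^{\oplus d}$. By Auslander's criterion, $M$ is free. Now $G$ is the disjoint union of the schemes $\Spec M$, so it is flat. The one coming from $P=F_V$ is $F$, so $\iota$ is an open immersion on $F$. The claim follows.

Return to a general $S$. Since $G$ is flat, \eqref{hartogs} extends the group structure of $G_V$ to $G$ and shows that $\iota$ is a homomorphism. By the claim and translation, $\iota$ is \'etale on each fiber over $S$, hence \'etale. Its kernel is \'etale and separated over $S$ and trivial over $V$, hence trivial. Thus $\iota$ is an \'etale monomorphism, that is, an open immersion.
\end{proof}

\subsection{N\'eron models}

Let $R\subset R'$ be an extension of discrete valuation rings with ramification index $e$, whose fraction fields form a finite extension $K\subset K'$. Let $B$ be a semi-abelian scheme over $R$ with abelian generic fiber, and let $N$ be the N\'eron model of $B_{K'}$ over $R'$. We need two classical facts.
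\begin{itemize}
\item The canonical map identifies $B_{R'}$ with the open subgroup of $N$ formed by the identity components of the fibers \cite[\S7.4, Proposition 3]{blr90}.
\item Let $\tau$ be the toric rank of the special fiber of $B$. The monodromy pairing of $B_K$ is an injective map $\nu\colon\Lambda\to\Lambda'$ of free abelian groups of rank $\tau$, and that of $B_{K'}$ is $e\nu$. The group $\Phi$ of components of the geometric special fiber of $N$ is isomorphic to $\Lambda'/e\nu(\Lambda)$ \cite[IX, \S\S10.3--10.4 and Th\'eor\`eme 11.5]{sga7}.
\end{itemize}

\begin{prop}\label{neron}
If $n$ divides $e$, then $N[n]$ is a finite hull of $B_{R'}[n]$.
\end{prop}

\begin{proof}
Let $g=\dim B_K$. Multiplication by $n$ is an isogeny on the identity component of each fiber of $N$, of degree $n^{2g-\tau}$ on the special one. It is therefore flat and quasi-finite on $N$. So $N[n]$ is separated, quasi-finite, and flat, and it contains $B_{R'}[n]$ as an open subgroup with the same generic fiber. Since $n$ divides $e$, we have
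\[
\#\Phi[n]=\#(\Phi/n\Phi)=\#(\Lambda'/n\Lambda')=n^\tau.
\]
By the snake lemma, the special fiber of $N[n]$ has order $n^{2g-\tau}\cdot\#\Phi[n]=n^{2g}$, the same as the generic fiber. Over the henselization of $R'$, the scheme $N[n]$ therefore equals its finite part. Hence it is finite over $R'$.
\end{proof}

\section{Proofs of the main theorems}\label{sec4}

We return to $X$, $D$, $U$, and $A$, and begin with uniqueness. The theorem of Tate and de Jong says that, over any discrete valuation ring, passage to the generic fiber is fully faithful on $p$-divisible groups (\cite[Theorem 4]{tat67}, \cite[Corollary 1.2]{dj98}).

\begin{prop}\label{ff}
The restriction map $\Hom(G,G')\to\Hom(G_U,G'_U)$ is bijective in each of the following cases.
\begin{enumerate}
\item $G$ and $G'$ are weak log finite group schemes over $X$, killed by an integer which is invertible at the generic points of $D$.
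\item $G$ and $G'$ are log $p$-divisible groups over $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{hom}, in case (2) at each finite level. It gives injectivity, and it reduces surjectivity to the case where $X$ is the spectrum of a strictly henselian discrete valuation ring and $U$ is its generic point. Each $X_m$ is then also the spectrum of such a ring. Let $f\colon G_U\to G'_U$ be a homomorphism.

(1) Over some $X_m$, both groups are finite \'etale, hence constant. So $f$ extends over $X_m$, and then over $X$ by Lemma \ref{hom}(2).

(2) By (1), we may suppose that the residue characteristic is $p$. The sequence of Proposition \ref{kato}(2) is functorial and exact in the group, because over a suitable $X_m$ it is the usual connected--\'etale sequence. Thus $G$ is an extension of an \'etale $p$-divisible group $G^{\et}$ by a connected one $G^\circ$, both in the usual sense, and likewise for $G'$.

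By Tate and de Jong, the composite $G^\circ_U\to G'_U\to(G')^{\et}_U$ extends over $X$. A homomorphism from a connected group to an \'etale one is zero, so $f$ maps $G^\circ_U$ into $(G')^\circ_U$. By Tate and de Jong again, this restriction extends to $G^\circ\to(G')^\circ$.

Fix $a$, and choose $m$ such that $G[p^a]$ and $G'[p^a]$ are classical over $X_m$. There $G^\circ[p^a]$ is an open subgroup of $G[p^a]$ on which $f$ has been extended. Lemma \ref{extend} extends $f$ to all of $G[p^a]$ over $X_m$. By Lemma \ref{hom}(2), these extensions descend to $X$ and are compatible as $a$ varies.
\end{proof}

\begin{construction}\label{constr}
Let $n\geq1$. The group scheme $A[n]$ is separated, quasi-finite, and flat over $X$, and finite over $U$. By Lemma \ref{cover}(1) and Proposition \ref{neron}, its pullback to the regular scheme $Y_n$ has a finite hull at every point of codimension one. By Theorem \ref{purity}, it has a finite hull over $Y_n$.

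The two pullbacks of this hull to $Y_n\times_XY_n$ are finite hulls of the same group scheme, namely the pullback of $A[n]$. This base is regular by Lemma \ref{cover}, so Corollary \ref{functorial}(1) gives a unique isomorphism of hulls between them. The cocycle condition holds by uniqueness on the triple product. Since sheaves glue along coverings, we obtain a weak log finite group scheme $A[n]^{\log}$ over $X$, together with a homomorphism
\[
A[n]\longrightarrow A[n]^{\log}
\]
which is an isomorphism over $U$ and is the inclusion into the finite hull over $Y_n$.
\end{construction}

\begin{lem}\label{exact}
For $m,n\geq1$, the inclusion over $U$ extends uniquely to an injection $A[m]^{\log}\to A[mn]^{\log}$. Multiplication by $m$ on $A[mn]^{\log}$ has kernel $A[m]^{\log}$ and image $A[n]^{\log}$.
\end{lem}

\begin{proof}
The covering $Y_{mn}$ maps to both $Y_m$ and $Y_n$. Over it, the three sheaves are therefore the finite hulls of $A[m]$, $A[mn]$, and $A[n]$. The map $m\colon A[mn]\to A[n]$ has kernel $A[m]$, and it is faithfully flat, being a base change of $m\colon A\to A$. Corollary \ref{functorial} gives an exact sequence
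\[
0\to A[m]^{\log}\to A[mn]^{\log}\to A[n]^{\log}\to0
\]
over $Y_{mn}$, which descends to $X$ by Lemma \ref{hom}(2). Exchanging $m$ and $n$ gives an injection $A[n]^{\log}\to A[mn]^{\log}$. Its composite with the surjection above is multiplication by $m$ over $U$, hence over $X$.
\end{proof}

\begin{prop}\label{repr}
For every $n\geq1$, the sheaf $G=A[n]^{\log}$ is a log finite group scheme.
\end{prop}

\begin{proof}
By Lemma \ref{exact}, $G$ is the product of its primary parts $A[p^a]^{\log}$, so we may take $n=p^a$. Finite schemes and log structures satisfy \'etale descent. It therefore suffices to represent $G$ and $G^*$ over an \'etale neighborhood of each point $x\in X$. If $p$ is invertible at $x$, both sheaves are kfl locally constant near $x$, and Proposition \ref{kato}(1) applies.

Suppose that $x$ has residue characteristic $p$. We may assume that $X$ is small and that all the $t_i$ vanish at $x$. By Lemma \ref{cover}(2) and fppf descent, $G_{X_n}$ is classical and contains $A[n]_{X_n}$ as an open subgroup. We claim that, over an \'etale neighborhood of $x$, there is an exact sequence
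\begin{equation}\label{devissage}
0\to F\to G\to Q\to0
\end{equation}
with $F$ classical and $Q$ finite constant. Such a sequence amounts to data of finite presentation over $X$, $X_n$, and $X_n\times\mu_n^r$, so it suffices to construct it when $X=\Spec\cO^{\sh}_{X,x}$.

In that case put $F=A[n]^\circ$ and $Q=G/F$. Over the strictly local scheme $X_n$, the quotient $Q$ is finite \'etale, hence constant. Its descent datum is an automorphism of a constant group over $X_n\times\mu_n^r$ which is the identity along the diagonal $X_n\times\{1\}$. This scheme is connected, because $n$ is a power of the residue characteristic. So the descent datum is trivial and $Q$ is constant, as claimed.

By \eqref{devissage} and its Cartier dual, $G$ is an $F$-torsor over $Q$, and $G^*$ is a $Q^*$-torsor over $F^*$. The four groups $F$, $Q$, $F^*$, $Q^*$ are classical, so Proposition \ref{kato}(1) finishes the proof.
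\end{proof}

\begin{thm}\label{thm fin}
The log finite group scheme $A[n]^{\log}$ extends $A_U[n]$. If $D\otimes_\bZ\bZ[1/n]$ is dense in $D$, every log finite group scheme extending $A_U[n]$ is uniquely isomorphic to it as an extension.
\end{thm}

\begin{proof}
The first assertion is Construction \ref{constr} and Proposition \ref{repr}. Every extension is killed by $n$, by Lemma \ref{hom}(2). The density hypothesis says that $n$ is invertible at the generic points of $D$, so Proposition \ref{ff}(1) gives the second assertion.
\end{proof}

\begin{thm}\label{thm BT}
The sheaf $A[p^\infty]^{\log}=\varinjlim_aA[p^a]^{\log}$ is a log $p$-divisible group extending $A_U[p^\infty]$. Every log $p$-divisible group extending $A_U[p^\infty]$ is uniquely isomorphic to it as an extension.
\end{thm}

\begin{proof}
By Lemma \ref{exact}, multiplication by $p$ is surjective on this sheaf, and its $p^a$-torsion is $A[p^a]^{\log}$. The latter is a log finite group scheme by Proposition \ref{repr}. Uniqueness follows from Proposition \ref{ff}(2).
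\end{proof}

\end{document}
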